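\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\curve}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Limiting waves with two layers of constant vorticity]{Corners, wall contact and overhang for steady periodic waves with piecewise constant vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Doak, Matthies, Sewell and Wheeler constructed global curves of steady periodic waves between two layers of constant vorticity in a channel, along which either the flow approaches stagnation on the interface or a conformal map degenerates. We prove that stagnation is approached for every choice of parameters. Along subsequences the waves converge to a weak solution whose interface has a right-angled corner or touches a wall. In explicit parameter ranges the only singularities are corners at the crests, or at the troughs, while in another range the interface must reach a wall. No wave on the curve overhangs unless the two vorticities have opposite signs. For some vorticities of opposite signs, every wave sufficiently far along the curve overhangs.
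\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A global bifurcation argument for a steady free boundary problem usually ends with a list of ways in which the solutions might degenerate. It is a separate matter to decide which of these happens, and whether there is a singular solution at the end of the curve. For irrotational water waves the answer is the wave of greatest height, whose crest has the angle $2\pi/3$ \cite{AFT,Plotnikov}. For rotating vortex patches, the curves bifurcating from the disc are conjectured to limit to patches with right-angled corners \cite{HMW}. Patches with such corners have recently been constructed by a fixed-point method \cite{HTZ}, but it is not known that they are limits of these curves.

In this paper we answer the corresponding question for two layers of constant vorticity between rigid walls. Global curves of solutions were constructed by Doak, Matthies, Sewell and Wheeler \cite{DMSW}, whose computations suggest that each curve ends with a corner or with the interface reaching a wall. We prove this dichotomy for all values of the parameters. We also establish two features which the computations did not reveal: the interface cannot reach a wall without stagnating, and some of the curves contain overhanging waves.

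\subsection{Statement of the main results}

Fix $k>0$, $H\in(0,1)$ and $\omega_0\in\R$, and set
\[
\omega_1=\omega_0-1,\qquad L=\pi/k,\qquad R=(0,L)\times(0,1).
\]
An interface $\Gamma$ divides the channel $\R\times(0,1)$ into a lower layer $\Omega_0$ and an upper layer $\Omega_1$. The velocity is $(U,V)=(\Psi_Y,-\Psi_X)$, where the stream function $\Psi\in C^1(\R\times[0,1])$ satisfies
\begin{equation}\label{eqn:problem}
\Delta\Psi=\omega_i \text{ in }\Omega_i,\qquad \Psi=0\text{ on }\Gamma,\qquad \Psi_X=0\text{ on }Y=0,1,\qquad |\Omega_0\cap R|=HL.
\end{equation}
Both $\Psi$ and the layers are even and $2L$-periodic in $X$. A \emph{stagnation point} is a zero of $\nabla\Psi$, and a \emph{shear flow} is a solution independent of $X$. We start from the following result.

\begin{thm}[{\cite[Theorem~1.1 and Sections~2 and~4]{DMSW}}]\label{thm:DMSW}
There is a curve $\curve$ of solutions to \eqref{eqn:problem}, parametrised by $\tau\ge0$, with the following properties.
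\begin{enumerate}[label=\textup{(\roman*)}]
\item Each interface is a simple curve which avoids the walls and carries no stagnation point. It has a regular parametrisation which, together with the velocity along it, depends continuously on $\tau$ in $C^2$.
\item At $\tau=0$ the solution is a shear flow with $U>0$ on $\Gamma$. For $\tau>0$ we have $V<0$ in $R$, and $Y$ strictly decreases along $\Gamma$ from $X=0$ to $X=L$.
\item Let $(\hat X_i,\hat Y_i)$ be the conformal maps from $\R\times(0,h_0)$ and $\R\times(h_0,h_0+h_1)$ onto $\Omega_0$ and $\Omega_1$ which take the period $2\pi$ to the period $2L$. As $\tau\to\infty$,
\begin{equation}\label{eqn:alternatives}
\min_{i=0,1}\Big\{\frac1{\sup_{y=h_0}|\nabla\hat Y_i|},\ \inf_{y=h_0}|\nabla\hat Y_i|,\ \inf_\Gamma(U^2+V^2)\Big\}\longrightarrow0 .
\end{equation}
\end{enumerate}
\end{thm}

To describe limits along $\curve$ we need a class of weak solutions. A \emph{monotone wave} consists of a function $\Psi\in C^1(\R\times[0,1])$ which is even and $2L$-periodic in $X$ and constant on each wall, heights $0\le Y_-<Y_+\le1$, and a function $a\colon(Y_-,Y_+)\to[0,L]$, such that
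\begin{subequations}\label{eqn:wave}
\begin{gather}
\Psi_X>0\quad\text{in }R,\label{eqn:wave:mono}\\
\Psi(a(Y),Y)=0\quad\text{for }Y_-<Y<Y_+,\qquad \Psi(0,Y_+)=\Psi(L,Y_-)=0,\label{eqn:wave:kin}\\
\Delta\Psi=\omega:=\omega_1+\one_{\Omega_0}\quad\text{in distributions},\qquad \int_0^1a\,dY=HL.\label{eqn:wave:pde}
\end{gather}
\end{subequations}
Here $a$ is extended by $L$ below $Y_-$ and by $0$ above $Y_+$, and $\Omega_0=\{\dist(X,2L\Z)<a(Y)\}$ up to a null set. By Lemma~\ref{lem:ends}, $a$ extends continuously from $(Y_-,Y_+)$ to $[Y_-,Y_+]$. The interface $\Gamma$ is the arc $X=a(Y)$, $Y_-\le Y\le Y_+$, together with its images under reflection and periodicity.

We say that the wave \emph{touches} the upper wall if $Y_+=1$, and the lower wall if $Y_-=0$. It \emph{overhangs} if $a$ fails to be non-increasing. Every solution on $\curve$ with $\tau>0$ is a monotone wave. Every monotone wave is a weak solution of the steady Euler equations, with pressure $\omega\Psi-\frac12|\nabla\Psi|^2$.

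Our main theorem is as follows.

\begin{thm}\label{thm:main}
Let $k>0$, $H\in(0,1)$ and $\omega_0\in\R$ be arbitrary.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{main:stag} Along $\curve$ we have $\inf_\Gamma(U^2+V^2)\to0$ as $\tau\to\infty$.
\item\label{main:limit} Every sequence $\tau_n\to\infty$ has a subsequence along which the solutions converge to a monotone wave with a stagnation point on its interface. The stream functions converge in $C^{1,\gamma}$ for all $\gamma\in(0,1)$, the vorticities converge in $L^1(R)$, and the heights $Y_\pm$ converge. We call any such limit a \emph{limiting wave}.
\item\label{main:sing} The interface of a limiting wave is real-analytic away from its stagnation points. Those stagnation points of $\Gamma$ which are not on a wall are isolated in $\Gamma$, lie on the symmetry lines $X\in L\Z$, and are right-angled corners: every arc of $\Gamma$ ending at such a point is $C^1$ up to it, with slope $\pm1$ there. Every point of $\Gamma$ on a wall is a stagnation point, and unless it lies on a symmetry line, $\Gamma$ meets the wall there orthogonally.
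\item\label{main:walls} A limiting wave can touch the upper wall only if $-H<\omega_0<1$ and $k(1-H)<\pi^2$. It can touch the lower wall only if $0<\omega_0<2-H$ and $kH<\pi^2$.
\item\label{main:graph} If $\omega_0\notin(0,1)$, then no solution on $\curve$ and no limiting wave overhangs. A limiting wave has $U>0$ on $\Gamma\cap\{Y<Y_+\}$ if $\omega_0\le0$, and on $\Gamma\cap\{Y>Y_-\}$ if $\omega_0\ge1$.
\end{enumerate}
\end{thm}

Thus the first two terms in \eqref{eqn:alternatives} can be deleted, and every limiting wave has a right-angled corner or touches a wall. Parts \ref{main:walls} and \ref{main:graph} decide between these possibilities in explicit ranges.

\begin{cor}\label{cor:corner}
Suppose that $\omega_0\le-H$, or that $\omega_0\le0$ and $k\ge\pi^2/(1-H)$. Then the interface of every limiting wave is a graph $Y=\eta(X)$ with $0<\eta<1$. The function $\eta$ is strictly decreasing on $[0,L]$ and real-analytic except at the crests, where
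\[
\lim_{X\to0^\pm}\eta'(X)=\mp1 .
\]
The same holds with the corners at the troughs if $\omega_0\ge2-H$, or if $\omega_0\ge1$ and $k\ge\pi^2/H$. For any $\omega_0$, every limiting wave has a right-angled corner if $k\ge\pi^2/\min(H,1-H)$.
\end{cor}

The next theorem shows that wall contact cannot be removed from the dichotomy, and that the hypothesis on $\omega_0$ cannot be removed from \ref{main:graph}.

\begin{thm}\label{thm:long}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{long:wall} Let $\omega_0=0$ and $H\in[\frac23,1)$. If $k$ is sufficiently small, then every limiting wave touches the upper wall, with $0<a(1)<L$. Its upper layer is a periodic row of vortex patches attached to the wall at right angles.
\item\label{long:overhang} There exists $\delta>0$ with the following property. For each $H\in(\frac12-\delta,\frac12)$ and each sufficiently small $k$ there is $\eps>0$ such that, if $\frac12<\omega_0<\frac12+\eps$, then every limiting wave overhangs, as does every solution on $\curve$ with $\tau$ sufficiently large.
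\end{enumerate}
\end{thm}

Let us also say what is not proved. The convergence is only along subsequences. When $0<\omega_0<1$, we do not exclude that a corner occurs where the interface touches its own mirror image, rather than at a crest or trough. Finally, we do not describe the interface near a point lying on both a wall and a symmetry line; see Remark~\ref{rk:triangle}.

\subsection{On the interface as a graph over the vertical axis}

We work throughout in the physical variables. Since $\Psi_X$ has a sign, the interface is a graph $X=a(Y)$ whether or not it overhangs, and between the heights $Y_\pm$ the vorticity is $\omega_1+\one_{\{\Psi<0\}}$. This structure survives $C^1$ limits, so we need no bound on the slope of $\Gamma$. Moreover $\Psi_X$ is superharmonic in $R$, and the Hopf lemma supplies the non-degeneracy needed to analyse singular points.

The overhang has a local cause. An interface which meets the upper wall orthogonally leans to one side by a logarithmically small amount, in a direction fixed by the sign of $\omega_0+\omega_1$; see \eqref{eqn:lean}. To prove Theorem~\ref{thm:long}\ref{long:overhang}, we use the flow force to find parameters for which a non-overhanging limit would have to touch the wall at which it leans the wrong way.

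\subsection{Related work}

Apart from \cite{DMSW}, the closest work on \eqref{eqn:problem} is the construction of small solitary waves by Matthies, Sewell and Wheeler \cite{MSW}. We are not aware of an earlier existence result for singular limits of $\curve$.

For rotating patches, Overman \cite{Overman} predicted the angle $\pi/2$ by a local expansion, and Wang, Zhang and Zhou \cite{WZZ} proved that singular points of Lipschitz patches are corners with this angle. Huang, Tong and Zheng \cite{HTZ} constructed $m$-fold symmetric patches with such corners for $m\ge12$. Patches attached to a wall, known as Sadovskii vortices, were constructed in the half-plane by Huang and Tong \cite{HT} and by Choi, Jeong and Sim \cite{CJS}. Orthogonal contact with a logarithmic correction is proved for these in \cite{HT} and by Qin, Sim and Woo \cite{QSW}. None of these singular patches is obtained as the limit of a bifurcation curve.

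For fronts between layers of different density, Chen, Walsh and Wheeler \cite{CWW} proved that global curves lead to a vertical tangent or to contact with a wall. For overhanging water waves with constant vorticity we refer to \cite{HW,CH}.

Several of our tools are borrowed. The function used in Lemma~\ref{lem:graph} comes from the monotonicity of a stream function divided by the distance to a line, which is central to \cite{HT,HTZ}. Lemma~\ref{lem:expansion} is a version of the familiar expansion of the Biot--Savart law near a stagnation point \cite{KS,EJ}. The idea that a logarithmically growing harmonic quadratic forces a right angle appears in the work of Andersson, Shahgholian and Weiss \cite{ASW} and in \cite{WZZ}. Our reflection arguments are in the spirit of the method of moving planes. Section~\ref{sec:long} uses conjugate flows in the sense of Benjamin \cite{Benjamin}, which are computed for the present problem in \cite[Section~7]{DMSW}.

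\subsection{Outline of the paper}

Section~\ref{sec:prelim} gives bounds and a compactness result for monotone waves. In Section~\ref{sec:ruling} we use maximum principles to restrict overhang and wall contact, and in Section~\ref{sec:local} we find the shape of the interface near a stagnation point. Theorem~\ref{thm:main} and Corollary~\ref{cor:corner} are proved in Section~\ref{sec:end}, and Theorem~\ref{thm:long} in Section~\ref{sec:long}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic properties}

We write $A=Y_+-Y_-$ for the amplitude. The transformation
\begin{equation}\label{eqn:symmetry}
\Psi(X,Y)\mapsto-\Psi(L-X,1-Y),\qquad(\omega_0,H)\mapsto(1-\omega_0,1-H)
\end{equation}
takes monotone waves to monotone waves. It exchanges the two walls and the lines $X=0$ and $X=L$, and it preserves overhang and the sign of $U$. We often state only one of two results related by \eqref{eqn:symmetry}.

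Elliptic regularity gives $\Psi\in W^{2,p}(R)$ for all $p<\infty$. Bounded solutions of the Dirichlet problem in the channel are unique, so if $\omega$ depends only on $Y$ then so does $\Psi$. Wherever $0<a<L$, the implicit function theorem gives
\begin{equation}\label{eqn:slope}
a'(Y)=-\frac{\Psi_Y}{\Psi_X}(a(Y),Y).
\end{equation}
Hence a wave is non-overhanging exactly when $U\ge0$ on $\Gamma\cap R$. Differentiating \eqref{eqn:wave:pde} in $X$, we find
\begin{equation}\label{eqn:superharmonic}
\int_R\nabla\Psi_X\cdot\nabla\xi\,dX\,dY=\int_{Y_-}^{Y_+}\xi(a(Y),Y)\,dY\qquad\text{for all }\xi\in C_c^\infty(R),
\end{equation}
so that $\Psi_X$ is superharmonic in $R$.

We use the Hopf lemma mostly in the following form. A non-negative superharmonic function on a rectangle or strip either vanishes identically or is positive. In the second case, near any boundary point other than a vertex, it is bounded below by a positive multiple of the distance to the boundary.

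\begin{lem}\label{lem:ends}
Every monotone wave has $Y_-<H<Y_+$, and $a$ extends continuously from $(Y_-,Y_+)$ to $[Y_-,Y_+]$. If $Y_+<1$, then $a(Y_+)=0$. If $Y_+=1$, then $\Psi=0$ on the upper wall and $a(1)$ is the only zero of $U(\cdot,1)$ in $[0,L]$. In particular, every point of $\Gamma$ on a wall is a stagnation point.
\begin{proof}
The area condition gives $Y_-\le H\le Y_+$. Equality on either side would make $\omega$, and so $\Psi$, independent of $X$.

For $0<Y<1$ the function $\Psi(\cdot,Y)$ has at most one zero in $[0,L]$. This shows that $a$ is continuous, and that $a(Y)\to0$ as $Y\nearrow Y_+$ if $Y_+<1$.

Let $Y_+=1$. Then $\Psi$ vanishes at $(0,1)$, and so on the whole upper wall. For $0<X_1<X_2<L$, the Hopf lemma for $\Psi_X$ gives $\Psi(X_2,Y)-\Psi(X_1,Y)\ge c(1-Y)$ near $Y=1$, with $c>0$. Hence $U(\cdot,1)$ is strictly decreasing on $[0,L]$. By Rolle's theorem $U(a(Y),\cdot)$ vanishes somewhere in $(Y,1)$. Therefore every limit point of $a(Y)$ as $Y\nearrow1$ is a zero of $U(\cdot,1)$, and there is only one such zero. The lower end is treated by \eqref{eqn:symmetry}.
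\end{proof}
\end{lem}

\subsection{Uniform bounds and compactness}

\begin{lem}\label{lem:bounds}
Every monotone wave satisfies $\Psi_X\le L/4$. For $\gamma\in(0,1)$ we also have $\|\Psi\|_{C^{1,\gamma}(\R\times[0,1])}\le C$, where $C$ depends only on $\gamma$ and an upper bound for $|\omega_0|$.
\begin{proof}
For fixed $X_0$, the function $w=\Psi(X_0+x,Y)-\Psi(X_0-x,Y)$ vanishes on $\partial R$ and has $|\Delta w|\le1$. Thus $w\le x(L-x)/2$, and letting $x\searrow0$ gives the first claim.

Let $\varphi$ be the periodic solution of $-\Delta\varphi=\one_{\Omega_0\cap\{Y>Y_-\}}$ which vanishes on the walls. Then $\Psi+\varphi$ depends only on $Y$. The Green function of $-d^2/dY^2$ on $(0,1)$ is at most $\frac14$, so comparison with the source $\one_{\{Y_-<Y<Y_+\}}$ gives $0\le\varphi\le A/4$. By \eqref{eqn:wave:kin},
\[
\Psi(L,Y_+)-\Psi(L,Y_-)=\Psi(L,Y_+)-\Psi(0,Y_+)\in[0,A/4].
\]
Hence $0\le U\le\frac14$ at some point.

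Now let $\psi$ be the periodic solution of $\Delta\psi=\omega$ which vanishes on the walls. The maximum principle and local $W^{2,p}$ estimates bound $\psi$ in $C^{1,\gamma}$, independently of $L$. The difference $\Psi-\psi$ is an affine function of $Y$. Its slope is bounded by the previous paragraph, and its size is then bounded because $\Psi$ has a zero.
\end{proof}
\end{lem}

The next lemma is the usual ground state inequality for the positive solution $\Psi_X$ of \eqref{eqn:superharmonic}. It prevents the whole interface from stagnating at once.

\begin{lem}\label{lem:hardy}
Every monotone wave satisfies
\begin{equation}\label{eqn:hardy}
\int_{\Gamma\cap R}\frac{\xi^2}{|\nabla\Psi|}\,ds\le\int_R|\nabla\xi|^2\,dX\,dY\qquad\text{for all }\xi\in C_c^\infty(R).
\end{equation}
Consequently $\sup_\Gamma|\nabla\Psi|$ is bounded below by a positive constant depending only on $H$ and $L$.
\begin{proof}
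By density we may use $\xi^2/\Psi_X$ as a test function in \eqref{eqn:superharmonic}. We have $\nabla\Psi_X\cdot\nabla(\xi^2/\Psi_X)\le|\nabla\xi|^2$, and $|dY|/\Psi_X=ds/|\nabla\Psi|$ on $\Gamma\cap R$ by \eqref{eqn:slope}. This proves \eqref{eqn:hardy}.

Fix a closed rectangle $R'\subset R$ with $|R\setminus R'|\le\frac12L\min(H,1-H)$. Each layer occupies an area of at least $\frac12L\min(H,1-H)$ in $R'$, so the relative isoperimetric inequality bounds the length of $\Gamma\cap R'$ from below. It remains to apply \eqref{eqn:hardy} with a fixed $\xi$ equal to $1$ on $R'$.
\end{proof}
\end{lem}

\begin{lem}\label{lem:compact}
Consider a sequence of monotone waves with $H$ and $L$ fixed and $\omega_0^n\to\omega_0$. Along a subsequence, $Y_\pm^n\to Y_\pm$ and $\Psi_n\to\Psi$ in $C^{1,\gamma}$ for all $\gamma\in(0,1)$, and one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
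\item\label{compact:wave} The limit is a monotone wave, and $a_n(Y)\to a(Y)$ for all $Y\in(0,1)\setminus\{Y_\pm\}$.
\item\label{compact:shear} $Y_-=Y_+=H$, and $\inf_{\Gamma_n}|\nabla\Psi_n|$ has a positive limit.
\end{enumerate}
\begin{proof}
Lemma~\ref{lem:bounds} gives a convergent subsequence. The limit satisfies $\Psi(0,Y_+)=\Psi(L,Y_-)=0$, and $\Psi(0,Y)\le0\le\Psi(L,Y)$ for $Y\in[Y_-,Y_+]$. The function $\Psi_X$ is non-negative and superharmonic in $R$, so it is positive or identically zero.

In the first case, for $Y_-<Y<Y_+$ let $a(Y)$ be the unique zero of $\Psi(\cdot,Y)$ in $[0,L]$. Uniqueness forces $a_n(Y)\to a(Y)$, and \eqref{eqn:wave:pde} passes to the limit by dominated convergence. We have $Y_-<Y_+$, since otherwise $\Psi$ would be independent of $X$. This is \ref{compact:wave}.

In the second case $\Psi=\Psi(Y)$ vanishes on $[Y_-,Y_+]$. By Lemma~\ref{lem:hardy}, its derivative is non-zero at some point of this interval. The interval is therefore a single point, which is $H$ by Lemma~\ref{lem:ends}, and \ref{compact:shear} follows.
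\end{proof}
\end{lem}

Note that in case \ref{compact:wave} a limit of non-overhanging waves is non-overhanging.

\section{Ruling out overhang and wall contact}\label{sec:ruling}

\subsection{Conditions on the vorticity}

\begin{lem}\label{lem:touch}
If a monotone wave touches the upper wall, then $-H<\omega_0<1$. If it touches the lower wall, then $0<\omega_0<2-H$.
\begin{proof}
By \eqref{eqn:symmetry} it suffices to treat $Y_+=1$. If $\omega_0\ge1$, then $\Psi$ is subharmonic, vanishes on $Y=1$, and is non-positive on $Y=Y_-$. It is therefore non-positive in between, which forces $a\equiv L$ and contradicts $H<1$.

For the lower bound let $t=1-Y$, and let $\psi\ge0$ be the periodic solution of $-\Delta\psi=1-\one_{\Omega_0}$ which vanishes on the walls. Then $\Psi=\frac12\omega_0t^2-ct+\psi$ for some constant $c$. At the stagnation point $(a(1),1)$ we find $c=\psi_t\ge0$. Comparing with the solution for the source $\one_{\{t<A\}}$ gives $\psi\le\frac12A^2(1-A)$ on $t=A$. Hence
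\[
0=\Psi(L,Y_-)\le\tfrac12A^2(\omega_0+1-A),
\]
and so $\omega_0\ge A-1=-Y_->-H$.
\end{proof}
\end{lem}

\begin{lem}\label{lem:graph}
If $\omega_0\le0$, then every non-overhanging monotone wave has $U>0$ on $\Gamma\cap\{Y<Y_+\}$.
\begin{proof}
On the strip $0\le Y\le Y_+$ let $t=Y_+-Y$ and
\[
F=\Psi-t\Psi_t=\Psi+(Y_+-Y)U.
\]
This function is continuous, periodic, and locally in $W^{1,p}$. Since $F_t=-t\Psi_{tt}$, we have
\[
\Delta F-\frac2tF_t=\omega-t\,\partial_t\omega\le0
\]
in distributions. Here we used that $\omega\le\omega_0\le0$, and that $\partial_t\omega\ge0$ because $a$ is non-increasing.

On $Y=Y_+$ the function $F=\Psi$ is non-negative and non-constant. By the strong maximum principle \cite[Theorem~8.19]{GT}, $F$ does not attain its minimum in the interior of the strip. By Lemma~\ref{lem:touch} we have $Y_->0$, so $F$ is smooth near the lower wall, and on that wall $F_Y=Y_+\Psi_{YY}=Y_+\omega_0\le0$. The classical Hopf lemma shows that the minimum is not attained there either. Thus $F>0$ for $Y<Y_+$. On $\Gamma$ we have $F=(Y_+-Y)U$, and the result follows.
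\end{proof}
\end{lem}

\begin{prop}\label{prop:graph}
If $\omega_0\notin(0,1)$, then $U>0$ on $\Gamma$ for every solution on $\curve$.
\begin{proof}
The set of $\tau\ge0$ with this property is open and contains $0$. If $\tau>0$ is in its closure, then $U\ge0$ on $\Gamma$, so the wave does not overhang. Lemma~\ref{lem:graph}, combined with \eqref{eqn:symmetry} if $\omega_0\ge1$, gives $U>0$ on $\Gamma$ except possibly at the crests or troughs. At those points $V=0$, and so $U\ne0$ by Theorem~\ref{thm:DMSW}(i). The set is therefore also closed.
\end{proof}
\end{prop}

\subsection{A bound on the amplitude}

For $0<\omega_0<1$ the monotonicity of $a$ can be lost along $\curve$. However, a weaker property involving a single reflection is always preserved.

\begin{prop}\label{prop:amplitude}
For any $\omega_0$, every solution on $\curve$ has $A\le\pi L=\pi^2/k$.
\begin{proof}
For $\tau>0$ let $Y_m=\frac12(Y_-+Y_+)$, and consider the property
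\begin{equation}\label{eqn:polarised}
a(Y_m+t)\le a(Y_m-t)\qquad\text{for }0<t<A/2.
\end{equation}
It holds for small $\tau$, since then $U>0$ on $\Gamma$, and it defines a closed subset of $\{\tau>0\}$. To see that this subset is open, suppose that \eqref{eqn:polarised} holds and let
\[
w(X,t)=\Psi(X,Y_m+t)-\Psi(X,Y_m-t),\qquad0\le t\le A/2.
\]
This function is even and periodic in $X$, and for $0<X<L$ it satisfies
\begin{equation}\label{eqn:w}
-\Delta w=\one_{\{X\in I(t)\}},\qquad I(t)=\big(a(Y_m+t),a(Y_m-t)\big).
\end{equation}
We have $w=0$ on $t=0$. We also have $w>0$ on $t=A/2$, because on $[0,L]$ the function $\Psi(\cdot,Y_+)\ge0$ vanishes only at $0$, while $\Psi(\cdot,Y_-)\le0$ vanishes only at $L$. The maximum principle gives $w\ge ct$ for some $c>0$.

The function $\Psi$ is determined by $\Omega_0$ and the values of $\Psi$ and $U$ at the crest, so it depends continuously on $\tau$ in $C^1$. Hence $w/t$ remains positive for nearby $\tau$. Evaluating $w>0$ at $X=a(Y_m+t)$ gives \eqref{eqn:polarised} with strict inequality. We conclude that for all $\tau>0$ and $0<t<A/2$, \eqref{eqn:w} holds, $w>0$, and $I(t)$ is non-empty.

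For $X\in I(t)$, Lemma~\ref{lem:bounds} gives
\[
w(X,t)\le\tfrac L4\big(X-a(Y_m+t)\big)+\tfrac L4\big(a(Y_m-t)-X\big)=\tfrac L4|I(t)|.
\]
Multiply \eqref{eqn:w} by $\xi(t)^2/w$, where $\xi\in C_c^\infty(0,A/2)$, and integrate by parts using $w_X=0$ on $X=0,L$. As in Lemma~\ref{lem:hardy}, we obtain
\[
\frac4L\int_0^{A/2}\xi^2\,dt\le\int_0^{A/2}\!\!\int_{I(t)}\frac{\xi^2}w\,dX\,dt\le L\int_0^{A/2}(\xi')^2\,dt.
\]
The first Dirichlet eigenvalue of $(0,A/2)$ is $(2\pi/A)^2$, so $2/L\le2\pi/A$.
\end{proof}
\end{prop}

\section{The interface near a stagnation point}\label{sec:local}

The results of this section hold for all monotone waves. We use coordinates $z=x+iy$ centred at the point in question.

\begin{lem}\label{lem:expansion}
Let $Q=[-\rho,\rho]^2$, and let $\Psi\in C^1(Q)$ satisfy $\Delta\Psi=\omega\in L^\infty(Q)$ and $\nabla\Psi(0)=0$. Then as $z\to0$,
\[
\Psi_x-i\Psi_y=\kappa(|z|)\,z+O(|z|),\qquad\kappa(r)=-\frac1{2\pi}\int_{Q\cap\{|\operatorname{Im}\zeta|>r\}}\frac{\omega(\zeta)}{\zeta^2}\,d^2\zeta.
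\]
\begin{proof}
The function $g=\Psi_x-i\Psi_y$ satisfies $\partial_{\bar z}g=\omega/2$, so it differs from $\frac1{2\pi}\int_Q\omega(\zeta)(z-\zeta)^{-1}d^2\zeta$ by a holomorphic function. Since $g(0)=0$,
\[
g(z)=\frac z{2\pi}\int_Q\frac{\omega(\zeta)}{\zeta(z-\zeta)}\,d^2\zeta+O(|z|).
\]
Let $r=|z|$. By scaling, the disc $|\zeta|<2r$ contributes $O(1)$ to the integral. Outside this disc the kernel is $-\zeta^{-2}+O(r|\zeta|^{-3})$, and the error again contributes $O(1)$. Finally, the integral of $|\zeta|^{-2}$ over the symmetric difference of $\{|\zeta|>2r\}$ and $\{|\operatorname{Im}\zeta|>r\}$ is finite and independent of $r$.
\end{proof}
\end{lem}

We compute $\kappa$ by integrating first along horizontal lines, on which $\zeta^{-2}$ has the primitive $-\zeta^{-1}$. The endpoints $x=\pm\rho$ contribute $O(1)$, so only the jumps of $\omega$ matter.

\subsection{Corners}

\begin{prop}\label{prop:corner}
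Let $\omega_0\le1$, and suppose that $(0,Y_0)\in\Gamma$ is a stagnation point with $0<Y_0<1$. Then $Y_0>Y_-$, and as $Y\to Y_0$ within $(Y_-,Y_+)\setminus\{Y_0\}$,
\[
\frac{a(Y)}{|Y-Y_0|}\to1,\qquad a'(Y)-\sgn(Y-Y_0)\to0.
\]
\begin{proof}
If $Y_->0$ then $a(Y_-)=L$, so $Y_0>Y_-$. Let $x=X$ and $y=Y-Y_0$, and regard $a$ as a function of $y$, so that $a(y)\to0$ as $y\to0$. Since $\int_{-a}^a(x+iy)^{-2}dx=-2a/(a^2+y^2)$, Lemma~\ref{lem:expansion} gives
\begin{equation}\label{eqn:cornerexp}
\Psi_x=K(|z|)x+O(|z|),\qquad\Psi_y=-K(|z|)y+O(|z|),
\end{equation}
where
\[
K(r)=\frac1\pi\int_{r<|y|<\rho}\frac{a(y)}{a(y)^2+y^2}\,dy.
\]

We claim that the monotone function $K$ tends to infinity as $r\to0$. Suppose not. Then $|\nabla\Psi|\le C|z|$ and $|\Psi|\le C|z|^2$ near the origin. The Hopf lemma gives $\Psi_x\ge cx$ for $x\ge0$ near the origin, with $c>0$. At nearby points of $\Gamma$ we therefore have
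\[
0=\Psi(a(y),y)\ge\Psi(0,y)+\tfrac12c\,a(y)^2,
\]
and so $a(y)\le C|y|$. Above $Y_+$ this holds trivially. The boundedness of $K$ now implies that $a(y)/y^2$ is integrable near $0$. It follows that $a(ry)/r\to0$ in $L^1_{\mathrm{loc}}(\R)$ as $r\to0$.

Along a sequence $r\to0$, the functions $\Psi(rz)/r^2$ converge in $C^1_{\mathrm{loc}}(\R^2)$ to some $\Phi$ with $\Delta\Phi=\omega_1$ and $|\Phi|\le C|z|^2$. By Liouville's theorem $\Phi$ is a homogeneous quadratic polynomial, and it is even in $x$. For $y<0$ and small $r$ the rescaled functions vanish at $(a(ry)/r,y)$, so $\Phi(0,y)=0$. Thus $\Phi=\frac12\omega_1x^2$. As $\omega_1\le0$, this contradicts $\Phi_x\ge cx$, and the claim is proved.

Since $|K(r)-K(r')|\le C|\log(r/r')|$, integrating \eqref{eqn:cornerexp} along rays gives
\[
\Psi=\tfrac12K(|z|)(x^2-y^2)+O(|z|^2).
\]
On $\Gamma$ this says that $a^2-y^2=o(a^2+y^2)$, so $a/|y|\to1$. By \eqref{eqn:slope} and \eqref{eqn:cornerexp} we then have $a'=(Ky+O(|y|))/(Ka+O(|y|))$, which gives the second limit.
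\end{proof}
\end{prop}

\subsection{Contact with a wall}

\begin{prop}\label{prop:contact}
Suppose that a monotone wave touches the upper wall, and that $\lambda=a(1)$ lies in $(0,L)$. Then as $t\searrow0$ we have $a'(1-t)\to0$ and
\begin{equation}\label{eqn:lean}
a(1-t)=\lambda-\Big(\frac\pi4(\omega_0+\omega_1)+o(1)\Big)\frac t{\log(1/t)}.
\end{equation}
In particular, the wave overhangs if $\omega_0>\frac12$.
\begin{proof}
Let $x=X-\lambda$, $y=-t=Y-1$ and $b(t)=a(1-t)-\lambda$. By Lemma~\ref{lem:ends}, we may apply Lemma~\ref{lem:expansion} to the odd extension of $\Psi$ across the wall. The jumps of the vorticity on the two lines $y=\pm t$ contribute
\[
\frac1{b+it}-\frac1{b-it}=-\frac{2it}{b^2+t^2}
\]
to the integral defining $\kappa$. Hence
\begin{equation}\label{eqn:wallexp}
\Psi_X=K(|z|)t+O(|z|),\qquad\Psi_Y=-K(|z|)x+O(|z|),
\end{equation}
where now
\[
K(r)=\frac1\pi\int_r^\rho\frac t{b(t)^2+t^2}\,dt.
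\]

Setting $x=0$ in \eqref{eqn:wallexp} gives $|\Psi(\lambda,1-t)|\le Ct^2$. The Hopf lemma gives $\Psi_X\ge ct$ near the contact point, with $c>0$. Since $\Psi(\lambda+b(t),1-t)=0$, we deduce that $|b(t)|\le Ct$, and hence that $K(r)\to\infty$ as $r\to0$. For $|x|\le Ct$ we have $K(|z|)=K(t)+O(1)$, so integrating $\Psi_X$ from $x=0$ to $x=b(t)$ yields
\begin{equation}\label{eqn:b}
\Psi(\lambda,1-t)=-\big(K(t)+O(1)\big)\,t\,b(t).
\end{equation}
Thus $b(t)=o(t)$, and so $K(t)\sim\pi^{-1}\log(1/t)$. By \eqref{eqn:slope} and \eqref{eqn:wallexp} we also have $a'(1-t)\to0$.

It remains to evaluate the left-hand side of \eqref{eqn:b}. Let $\sigma=\omega_0+\omega_1$ and
\[
w(x,t)=\Psi(\lambda+x,1-t)+\Psi(\lambda-x,1-t).
\]
The terms involving $K$ in \eqref{eqn:wallexp} cancel in $\nabla w$, so $|\nabla w|\le C|z|$. Moreover $\Delta w$ is bounded, and near the origin it equals $\sigma$ wherever $t>0$ and $|x|>|b(t)|$. The functions $w(rz)/r^2$ are therefore precompact in $C^1_{\mathrm{loc}}$ as $r\to0$. Any limit $W$ satisfies $\Delta W=\sigma$ for $t>0$, vanishes on $t=0$, and has $|W|\le C|z|^2$. By reflection and Liouville's theorem, $W-\frac12\sigma t^2$ is a multiple of $xt$ in $t>0$, and the multiple is zero because $W$ is even in $x$. Hence $\Psi(\lambda,1-t)=\frac14\sigma t^2+o(t^2)$, and \eqref{eqn:lean} follows from \eqref{eqn:b}.

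If $\omega_0>\frac12$ then $\sigma>0$, so $a(1-t)<a(1)$ for small $t>0$.
\end{proof}
\end{prop}

\begin{rk}\label{rk:triangle}
The hypothesis $0<\lambda<L$ is needed. Let $\omega_0=H=\frac12$, $L=1/\sqrt3$ and $a(Y)=(1-Y)/\sqrt3$. Set $\Psi=\frac18Y(3X^2-(1-Y)^2)$ for $0\le X\le a(Y)$, and extend it to $R$ by $\Psi(X,Y)=-\Psi(L-X,1-Y)$. This is a monotone wave whose layers are rows of equilateral triangles. We do not claim that it is a limiting wave.
\end{rk}

\section{Passing to the limit}\label{sec:end}

We first show that the conformal maps cannot degenerate while the interface stays away from both stagnation and the walls.

\begin{lem}\label{lem:conformal}
For each $\delta>0$ there is $C>1$ such that any solution on $\curve$ with $|\nabla\Psi|\ge\delta$ and $\delta\le Y\le1-\delta$ on $\Gamma$ satisfies $C^{-1}\le|\nabla\hat Y_i|\le C$ on $y=h_0$, for $i=0,1$.
\begin{proof}
Fix $\gamma\in(0,1)$. By Lemma~\ref{lem:bounds} and the implicit function theorem, each point of $\Gamma$ is the centre of a square of fixed size, aligned with the tangent, in which the zero set of $\Psi$ is a single graph with bounded $C^{1,\gamma}$ norm. As $\Gamma$ is a curve without endpoints in this zero set, it coincides with the graph in the square. Thus, modulo the period, the layers are connected $C^{1,\gamma}$ domains with uniformly controlled boundary charts. In particular the length of one period of $\Gamma$ is bounded above, and it is at least $2L$.

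Let $u$ be the periodic harmonic function in $\Omega_i$ which equals $1$ on $\Gamma$ and $0$ on the wall. The boundary gradient estimate \cite[Section~8.11]{GT} bounds $|\nabla u|$ from above. Harnack's inequality and the Hopf lemma, which is valid in $C^{1,\gamma}$ domains \cite{Widman}, bound $|\nabla u|$ from below on $\Gamma$. These bounds depend only on $\delta$ and the fixed parameters.

The inverse $(x,y)$ of $(\hat X_i,\hat Y_i)$ has $\nabla y=\pm h_i\nabla u$, and $x$ increases by $2\pi$ along one period of $\Gamma$. By the Cauchy--Riemann equations, $2\pi=h_i\int|\nabla u|\,ds$ over this period. Hence $h_i$ is bounded above and away from zero, and so is $|\nabla\hat Y_i|=1/(h_i|\nabla u|)$ on the interface.
\end{proof}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \ref{main:stag} fails, so that $\inf_\Gamma|\nabla\Psi|\ge\delta>0$ along some sequence $\tau_n\to\infty$. We apply Lemma~\ref{lem:compact}. In case \ref{compact:wave} the limit has $|\nabla\Psi|\ge\delta$ on its interface, so by Lemma~\ref{lem:ends} it touches neither wall. In case \ref{compact:shear} we have $Y_\pm^n\to H$. Either way, the interfaces stay away from the walls along a subsequence. Lemma~\ref{lem:conformal} then bounds all three terms in \eqref{eqn:alternatives} from below, a contradiction.

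Now let $\tau_n\to\infty$ be arbitrary. By \ref{main:stag}, only case \ref{compact:wave} of Lemma~\ref{lem:compact} can occur. If the limit touches a wall, then it has a stagnation point on $\Gamma$ by Lemma~\ref{lem:ends}. Otherwise $\Gamma$ is the whole zero set of $\Psi$ in $\{Y_-\le Y\le Y_+\}$. Points of $\Gamma_n\cap\overline R$ at which $|\nabla\Psi_n|\to0$ then accumulate at a stagnation point on $\Gamma$. This proves \ref{main:limit}.

A wave touching the upper wall has $A>1-H$ by Lemma~\ref{lem:ends}, and one touching the lower wall has $A>H$. Hence \ref{main:walls} follows from Lemma~\ref{lem:touch} and Proposition~\ref{prop:amplitude}. If $\omega_0\notin(0,1)$, then by Proposition~\ref{prop:graph} neither the waves on $\curve$ nor their limits overhang. Applying Lemma~\ref{lem:graph} and \eqref{eqn:symmetry} to the limits gives \ref{main:graph}.

Finally we prove \ref{main:sing}. Near a point of $\Gamma$ with $\nabla\Psi\ne0$, the interface is a regular level curve of $\Psi$ separating the two layers. As observed in \cite[Section~1.1]{DMSW}, elliptic estimates and \cite[Theorem~3.1$'$]{KNS} then show that it is real-analytic. By \eqref{eqn:wave:mono}, a stagnation point of $\Gamma$ off the walls lies on a symmetry line. Using \eqref{eqn:symmetry} we may assume that it is $(0,Y_0)$, and then $Y_0>Y_-$ by Lemma~\ref{lem:ends}. Part \ref{main:graph} now forces $\omega_0<1$, so Proposition~\ref{prop:corner} applies. It shows that the point is a right-angled corner, and that nearby points of $\Gamma$ lie off the symmetry line and so are not stagnation points. The statements about the walls follow from Lemma~\ref{lem:ends}, Proposition~\ref{prop:contact} and \eqref{eqn:symmetry}.
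\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:corner}]
In every case Theorem~\ref{thm:main}\ref{main:walls} excludes contact with both walls, so there is a corner by \ref{main:limit} and \ref{main:sing}. Let $\omega_0\le0$. By \ref{main:graph}, the only stagnation points on $\Gamma$ are the crests. If $a(Y)\in\{0,L\}$ for some $Y\in(Y_-,Y_+)$, then $\Psi(a(Y),\cdot)$ has a local extremum at $Y$, contradicting $U>0$. Thus \eqref{eqn:slope} gives $a'<0$ throughout $(Y_-,Y_+)$, and $\eta$ is the inverse of $a$. It is analytic away from the crests because $U>0$ there. The case $\omega_0\ge1$ is symmetric.
\end{proof}

\section{Long waves}\label{sec:long}

\subsection{Flow force and plateaux}

For a monotone wave, $\one_{\Omega_0}\Psi$ equals $\Psi$ below $Y_-$, equals $\min(\Psi,0)$ between $Y_-$ and $Y_+$, and vanishes above $Y_+$. Hence $\partial_X(\omega\Psi)=\omega\Psi_X$, and the $X$ derivative of the integrand in
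\[
S=\int_0^1\Big(\tfrac12\Psi_Y^2-\tfrac12\Psi_X^2+\omega\Psi\Big)\,dY
\]
is $\partial_Y(\Psi_X\Psi_Y)$. The \emph{flow force} $S$ is therefore independent of $X$.

In the next three lemmas we consider a sequence of non-overhanging monotone waves with
\begin{equation}\label{eqn:sequence}
\omega_0^n\to\omega_0,\qquad H_n\to H\in(0,1),\qquad L_n\to\infty.
\end{equation}
For $0<X<L_n$ let $\eta_n(X)$ be the length of the interval $\{Y\in(0,1):a_n(Y)>X\}$. Then $\eta_n$ is non-increasing, the lower layer is the region below its graph, and $\Psi_n(X,\eta_n(X))=0$.

By Lemma~\ref{lem:bounds} and Helly's selection theorem, we may pass to a subsequence along which $\Psi_n\to\Psi$ in $C^1_{\mathrm{loc}}(\R\times[0,1])$,
\[
Y_+^n\to Y_+,\qquad S_n\to S,\qquad-\Psi_n|_{Y=0}\to m_0,\qquad\Psi_n|_{Y=1}\to m_1,
\]
and $\eta_n(sL_n)\to\eta_\infty(s)$ for all $s\in(0,1)$. We call the value of $\eta_\infty$ at one of its points of continuity a \emph{plateau}. Since $\int_0^1\eta_\infty\,ds=H$, there is a plateau which is at least $H$ and one which is at most $H$.

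For $0<h<1$, minimise
\[
\int_0^h\big(\tfrac12\Phi_Y^2+\omega_0\Phi\big)\,dY+\int_h^1\big(\tfrac12\Phi_Y^2+\omega_1\Phi\big)\,dY
\]
over functions $\Phi(Y)$ with $\Phi(0)=-m_0$, $\Phi(h)=0$ and $\Phi(1)=m_1$. The minimiser has $\Phi''=\omega_0$ below $h$ and $\Phi''=\omega_1$ above $h$. Its derivatives at $h$ from below and above are
\[
c_0(h)=\frac{m_0}h+\frac{\omega_0h}2,\qquad c_1(h)=\frac{m_1}{1-h}-\frac{\omega_1(1-h)}2,
\]
and the minimum is
\[
S_*(h)=\frac{m_0^2}{2h}-\frac{\omega_0m_0h}2-\frac{\omega_0^2h^3}{24}+\frac{m_1^2}{2(1-h)}+\frac{\omega_1m_1(1-h)}2-\frac{\omega_1^2(1-h)^3}{24}.
\]
Note that $S_*'=\frac12(c_1^2-c_0^2)$. The problem also makes sense for $h=0$ if $m_0=0$, and for $h=1$ if $m_1=0$. The minimum is then given by the continuous extension of $S_*$.

\begin{lem}\label{lem:plateau}
We have $S\ge S_*(Y_+)$. If $h=\eta_\infty(s)$ is a plateau, then $\Psi_n(sL_n+X,Y)$ converges in $C^1_{\mathrm{loc}}$ to the corresponding minimiser $\Phi(Y)$, and $S=S_*(h)$. If moreover $0<h<1$, then
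\begin{equation}\label{eqn:supercritical}
c_0(h)=c_1(h)\ge h(1-h).
\end{equation}
\begin{proof}
Evaluate $S_n$ at $X=0$, where $\partial_X\Psi_n=0$, and pass to the limit. The function $\Psi(0,\cdot)$ is admissible in the minimisation problem for the height $Y_+$, which gives the first claim.

By monotonicity and the continuity of $\eta_\infty$ at $s$, we have $\eta_n(sL_n+X)\to h$ locally uniformly in $X$. Any limit of the translates of $\Psi_n$ is thus bounded, has Laplacian $\omega_1+\one_{\{Y<h\}}$, takes the values $-m_0$ and $m_1$ on the walls, and vanishes on $Y=h$. It must equal $\Phi$. Evaluating $S_n$ at $X=sL_n$ gives $S=S_*(h)$.

Let $0<h<1$. Since $\Phi$ is $C^1$, we have $c_0(h)=c_1(h)=:c$, and $c\ge0$ because the waves do not overhang. Passing to the limit in \eqref{eqn:hardy} and using $ds\ge|dX|$, we find
\[
\int_\R\xi(X,h)^2\,dX\le c\int_{\R\times(0,1)}|\nabla\xi|^2\,dX\,dY\qquad\text{for all }\xi\in H_0^1(\R\times(0,1)).
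\]
Take $\xi=\phi(\eps X)\min\{Y/h,(1-Y)/(1-h)\}$ with $0\neq\phi\in C_c^\infty(\R)$, and let $\eps\to0$. This gives $c\ge h(1-h)$.
\end{proof}
\end{lem}

\begin{lem}\label{lem:crest}
If $0\le\omega_0<1$ and $U_n(0,Y_+^n)=0$ for all $n$, then $H<\frac13(2-\omega_0)$.
\begin{proof}
We have $\Psi_Y(0,Y_+)=0$. If the conclusion fails, then there is a plateau $p=\eta_\infty(s)\ge\frac13(2-\omega_0)$. Clearly $Y_+\ge p$. If $Y_+=p$, then $\eta_n\to p$ uniformly on $(0,sL_n)$, and so $\Psi$ is the shear flow $\Phi$ belonging to $p$.

Suppose first that $p<1$, and let $c=c_0(p)=c_1(p)$. We express $m_0$ and $m_1$ in terms of $c$ and $p$, and use $\omega_1=\omega_0-1$. For $p<h<1$ this gives
\begin{align*}
h\,c_0(h)&=cp+\tfrac12\omega_0(h^2-p^2),\\
c_1(h)-c_0(h)&=\frac{h-p}{h(1-h)}\Big(c-p(1-p)+\tfrac12(h-p)(h+2p-2+\omega_0)\Big).
\end{align*}
Both expressions are positive, by \eqref{eqn:supercritical} and the choice of $p$. Hence $S_*$ is strictly increasing to the right of $p$. Since $S_*(Y_+)\le S=S_*(p)$, we conclude that $Y_+=p$. But then $\Psi_Y(0,Y_+)=c>0$, a contradiction.

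Suppose now that $p=1$. Then $Y_+=1$, $m_1=0$ and $0=\Phi'(1)=m_0+\frac12\omega_0$. There is a second plateau $h\le H<1$. If $h>0$, then $c_0(h)=\omega_0(h^2-1)/(2h)\le0$, contradicting \eqref{eqn:supercritical}. If $h=0$, then $m_0=0$, so $\omega_0=0$ and $S_*(0)=-\frac1{24}\ne0=S_*(1)$. This contradicts Lemma~\ref{lem:plateau}.
\end{proof}
\end{lem}

\begin{lem}\label{lem:bottom}
If every wave in the sequence has $\omega_0^n=\frac12$ and touches the lower wall, then $H\ge\frac12$.
\begin{proof}
We first show that any non-overhanging wave with $\omega_0=\frac12$ and $Y_-=0$ has $\lambda:=a(0)\ge L/2$. Suppose that $\lambda<L/2$, and consider the periodic function
\[
w(x,Y)=\Psi(\lambda+x,Y)+\Psi(\lambda-x,Y),\qquad0\le Y\le Y_+.
\]
Since $a\le\lambda$ and $\dist(2\lambda,2L\Z)=2\lambda$, the points $(\lambda\pm x,Y)$ are never both in $\Omega_0$. For $x$ near $L$, neither is. Thus $\Delta w\le\omega_0+\omega_1=0$ and $w\not\equiv0$. As $w=0$ on $Y=0$ and $w\ge0$ on $Y=Y_+$, the maximum principle and the Hopf lemma give $2U(\lambda,0)=w_Y(0,0)>0$. This contradicts Lemma~\ref{lem:ends}.

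We may therefore assume that $a_n(0)/L_n\to\ell\in[\frac12,1]$. Since $m_0=0$, \eqref{eqn:supercritical} shows that any plateau $h\in(0,1)$ satisfies $c_0(h)=h/4\ge h(1-h)$, and hence
\begin{equation}\label{eqn:m1}
h\ge\tfrac34,\qquad m_1=\tfrac14(1-h)(2h-1)>0.
\end{equation}
If $1$ is a plateau then $m_1=0$. Some plateau is positive, so in any case $m_1\ge0$.

Let $s<\ell$ be a point of continuity of $\eta_\infty$. For large $n$ we have $\eta_n(sL_n)>0$, and by Rolle's theorem $U_n(sL_n,\cdot)$ vanishes somewhere below this height. If $\eta_\infty(s)=0$, the limiting shear flow is therefore $\frac12\omega_1Y^2$, and $m_1=-\frac14$. This is impossible, so $\eta_\infty(s)\ge\frac34$. If $\ell=1$, we conclude that $H\ge\frac34$.

If $\ell<1$, then $0$ is a plateau and $S=S_*(0)$. For $0<h<1$ we compute
\[
S_*(h)-S_*(0)=\frac{m_1^2h}{2(1-h)}+\frac{m_1h}4+\frac{h(1-h)}{32}>0,
\]
so no such $h$ is a plateau. Hence $\eta_\infty=1$ on $(0,\ell)$, and $H\ge\ell\ge\frac12$.
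\end{proof}
\end{lem}

\subsection{Wall contact and overhanging waves}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
For \ref{long:wall}, let $\omega_0=0$ and $H\ge\frac23$. By Lemma~\ref{lem:crest}, if $k$ is small enough then no non-overhanging wave has $U(0,Y_+)=0$. By Theorem~\ref{thm:main}\ref{main:limit} and \ref{main:graph}, a limiting wave does not overhang and stagnates at $(a(Y_+),Y_+)$. Hence $a(Y_+)>0$, and so $Y_+=1$ by Lemma~\ref{lem:ends}. We have $a(1)<L$ because $a$ is non-increasing and $H<1$. The contact is orthogonal by Proposition~\ref{prop:contact}.

We turn to \ref{long:overhang}. By Lemma~\ref{lem:crest}, a sequence as in \eqref{eqn:sequence} with $\omega_0=H=\frac12$ cannot have $U_n(0,Y_+^n)=0$ for all $n$. Together with \eqref{eqn:symmetry}, this gives $\delta\in(0,\frac12)$ such that every non-overhanging wave with $|\omega_0-\frac12|<\delta$, $|H-\frac12|<\delta$ and $k<\delta$ satisfies
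\begin{equation}\label{eqn:nocorner}
U(0,Y_+)\ne0,\qquad U(L,Y_-)\ne0.
\end{equation}
Fix $H\in(\frac12-\delta,\frac12)$. By Lemma~\ref{lem:bottom}, for all sufficiently small $k<\delta$, no non-overhanging wave with $\omega_0=\frac12$ touches the lower wall. Fix such a $k$. The same is then true for $|\omega_0-\frac12|<\eps$, for some $\eps\in(0,\delta)$. Indeed, otherwise we could apply Lemma~\ref{lem:compact} to a sequence of counterexamples with $\omega_0^n\to\frac12$. Case \ref{compact:shear} is excluded by $Y_-=0$, and case \ref{compact:wave} by the choice of $k$.

Let $\frac12<\omega_0<\frac12+\eps$, and suppose that some limiting wave does not overhang. If it had a stagnation point $(0,Y_0)\in\Gamma$ off the walls, then $a$ would vanish on $[Y_0,Y_+]$. Proposition~\ref{prop:corner} would force $Y_0=Y_+$, contradicting \eqref{eqn:nocorner}. The line $X=L$ is excluded in the same way. By Theorem~\ref{thm:main} the wave therefore touches a wall, which must be the upper one. We have $a(1)>0$ by \eqref{eqn:nocorner} and Lemma~\ref{lem:ends}, and $a(1)<L$ as before. Proposition~\ref{prop:contact} now shows that the wave overhangs, a contradiction.

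Thus every limiting wave overhangs. A sequence of non-overhanging waves on $\curve$ with $\tau_n\to\infty$ would have a non-overhanging limiting wave, so there is no such sequence.
\end{proof}

\end{document}
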